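\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the simplified error bounds\\ for turning point expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunster, Gil and Segura proved explicit error bounds for the two slowly varying coefficient functions in the Airy expansions at a simple turning point. We give a shorter proof, in which one scalar Gronwall inequality controls every remainder and one formula covers all sectors. The hypotheses and regions of validity are unchanged, and the bounds come out slightly smaller.
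\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the error bounds of Dunster, Gil and Segura \cite[Thm.~3.4]{DGS}. They concern the equation
\begin{equation}\label{ode}
d^2w/dz^2=\{u^2f(z)+g(z)\}w,
\end{equation}
with a real or complex parameter $u\ne0$. The functions $f$ and $g$ are meromorphic, and in the domain $Z$ under consideration the only zero of $f$ is a simple one at $z_0$. The Liouville variables are
\[
\xi=\tfrac23\zeta^{3/2}=\int_{z_0}^z f^{1/2}(t)\,dt .
\]
To make the formulas single-valued we remove the poles and introduce cuts in the usual way. Thus $Z$ is simply connected, and $\zeta$ is analytic in $Z$ and vanishes only at $z_0$. We fix an analytic root $(\zeta/f)^{1/4}$. A choice of sign for $\xi$ then determines $\zeta^{1/2}=3\xi/(2\zeta)$ and $(\zeta f)^{1/4}=\zeta^{1/2}(\zeta/f)^{-1/4}$.

Except on Airy functions, primes denote derivatives with respect to $\xi$. The substitution $Y=f^{1/4}w$ turns \eqref{ode} into
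\begin{equation}\label{LG}
Y''=(u^2+\Phi)Y,\qquad \Phi=\frac{4ff_{zz}-5f_z^2}{16f^3}+\frac gf .
\end{equation}
Likewise $W=(\zeta/f)^{-1/4}w$ satisfies an equation in $\zeta$ with no first derivative term. For $j=0,\pm1$ put
\[
x=u^{2/3}\zeta,\qquad x_j=xe^{-2\pi ij/3},\qquad \Ai_j=\Ai(x_j),\qquad \Ai_j'=d\Ai_j/dx .
\]
Let $T_j$ be the part of $Z$ where $|\arg x_j|\le\pi/3$, and let $T_{j,k}$ be the closed half of $T_j$, of angle $\pi/3$, that adjoins $T_k$.

In Olver's theory \cite[Chap.~11]{Olver}, solutions of \eqref{ode} are expanded in terms of $\Ai_j$ and $\Ai_j'$, and the error bounds involve nested integrals and auxiliary functions. Boyd \cite{Boyd} estimated the two functions multiplying $\Ai_j$ and $\Ai_j'$ directly. In \cite{DGS17} these two functions were expanded in exponential form, and \cite{DGS} supplied the error bounds for that form. The sequel \cite{Sharp} sharpens the bounds, taking \cite[Thm.~3.4]{DGS} as its starting point.

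We recall the coefficients of \cite{DGS17}. Let
\begin{equation}\label{F}
F_1=\tfrac12\Phi,\qquad F_{s+1}=-\tfrac12F_s'-\tfrac12\sum_{k=1}^{s-1}F_kF_{s-k},\qquad E_s'=F_s\qquad(s\ge1).
\end{equation}
For odd $s$ the function $F_s$ is meromorphic at $z_0$, and $E_s$ is found by integrating $F_s\zeta^{1/2}d\zeta$ term by term, with no added constant. For even $s$ the constant is arbitrary and $E_s$ is meromorphic. Indeed, the formal series $Q=\sum F_su^{-s}$ satisfies $2uQ+Q'+Q^2=\Phi$, and the part of this identity that is odd in $u$ gives $Q_{\rm even}=-\frac12\{\ln(1+Q_{\rm odd}/u)\}'$. Hence
\begin{equation}\label{parity}
\text{reversing the sign of $\xi$ multiplies $E_s$ by $(-1)^s$ and $F_s$ by $(-1)^{s-1}$.}
\end{equation}
Next let $a_1=\frac5{72}$ and $\tilde a_1=-\frac7{72}$, and continue both sequences by the rule
\begin{equation}\label{arec}
a_{s+1}=\tfrac12(s+1)a_s+\tfrac12\sum_{k=1}^{s-1}a_ka_{s-k}\qquad(s\ge1).
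\end{equation}
The expansions are formed from
\[
\mathcal E_s=E_s+\frac{(-1)^sa_s}{s\xi^s},\qquad
\tilde{\mathcal E}_s=E_s+\frac{(-1)^s\tilde a_s}{s\xi^s}.
\]

The proof in \cite{DGS} rests on Dunster's theorem on Liouville-Green (LG) expansions of exponential form \cite[Thm.~1.1]{D20}. That theorem treats the relative error. Its integral equation contains both the error and its derivative, with coefficients that depend on the truncation, and it is solved by Olver's general theorem on successive approximations \cite[Chap.~6, Thm.~10.1]{Olver}. We use neither theorem. The simplifications are as follows.
\begin{enumerate}
\item We subtract the approximation from the solution instead of dividing by it. The difference satisfies the original equation with a forcing term, and Gronwall's inequality is enough to bound it.
\item One ray serves for the Airy functions in the whole sector required. This removes the case distinction and the gamma function inequality of \cite[App.~A]{DGS}.
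\item Each solution is given the same leading factor as the corresponding Airy function. These factors cancel, so all sectors are treated together, with no phase factors to compute and no cuts to cross.
\end{enumerate}

We retain from \cite{DGS17,DGS} the idea of solving a pair of linear equations for the coefficient functions, the evaluation of connection coefficients at the singularities, and the use of Cauchy's formula. Additive remainders are also not new. Olver uses them for LG series in inverse powers of $u$ \cite[Chap.~10, \S3]{Olver}, and Arnold, Klein, K\"orner and Melenk \cite{AKKM} estimate exponential approximations on a real interval through an inhomogeneous equation and Gronwall's inequality. In our setting an additive remainder puts the $E_s$ under the integral signs, which is the drawback of the bounds in \cite{D98} that \cite{D20} set out to remove. Our observation is that they can be taken out again at a cost smaller than the exponential factor already present in \cite{D20,DGS}.

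Apart from elementary analysis, the proof quotes only the existence of a recessive solution for fixed $u$, and the leading behavior and three-term relation of the Airy functions. These are stated in \eqref{rec}, \eqref{lead} and \eqref{Aiconn}.

Section~\ref{s2} contains the Gronwall estimate and its applications. The main theorem is proved in Section~\ref{s3}, and Section~\ref{s4} carries it to a disk about $z_0$. Section~\ref{s5} illustrates the normalization with Bessel functions.

\section{Liouville-Green estimates and connection coefficients}\label{s2}

Fix an integer $n\ge2$. For a path $\mathcal L$ in the $\xi$ plane define
\begin{equation}\label{omega}
\begin{aligned}
\omega&=2\int_{\mathcal L}|F_n\,dt|+\sum_{s=1}^{n-1}\frac1{|u|^s}\int_{\mathcal L}\Bigl|\sum_{k=s}^{n-1}F_kF_{s+n-k-1}\,dt\Bigr|,\\
\varpi&=4\sum_{s=0}^{n-2}\frac1{|u|^s}\int_{\mathcal L}|F_{s+1}\,dt| .
\end{aligned}
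\end{equation}
In the first lemma $\Phi$ may be any function analytic along $\mathcal L$, and the $E_s$ in \eqref{F} may be any antiderivatives.

\begin{lemma}\label{key}
Let $\mathcal L$ be a piecewise smooth path from $\alpha$, possibly at infinity, to $\xi$, along which $\re(ut)$ is nondecreasing. Suppose that $\omega$ and $\varpi$ are finite and that $F_1,\dots,F_{n-1}\to0$ at $\alpha$. Put $S=\sum_{s=1}^{n-1}E_su^{-s}$. If $e^{u\xi}H$ solves \eqref{LG}, and $H\to e^{S(\alpha)}$ and $H'\to0$ at $\alpha$, then at the endpoint $\xi$ the difference $\Delta=H-e^S$ satisfies
\begin{equation}\label{keybound}
|\Delta|,\ |2\Delta+\Delta'/u|\ \le\ |e^S|\,\frac{\omega}{|u|^n}\exp\Bigl\{\frac{3\varpi}{4|u|}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H''+2uH'=\Phi H$, we have
\[
\Delta''+2u\Delta'=G:=\Phi\Delta+Re^S,\qquad R=\Phi-2uS'-S''-S'^2 .
\]
By \eqref{F} the terms of $R$ in $u^0,\dots,u^{2-n}$ cancel, leaving
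\[
R=u^{1-n}\Bigl\{2F_n-\sum_{s=1}^{n-1}u^{-s}\sum_{k=s}^{n-1}F_kF_{s+n-k-1}\Bigr\}.
\]
From \eqref{omega} we therefore read off
\begin{equation}\label{three}
\int_{\mathcal L}|R\,dt|\le\frac{\omega}{|u|^{n-1}},\qquad
|S(t)-S(\xi)|\le\frac{\varpi}{4|u|}\quad(t\in\mathcal L),\qquad
\int_{\mathcal L}|\Phi\,dt|\le\frac\varpi2 .
\end{equation}
Both $\Delta$ and $\Delta'$ vanish at $\alpha$. In particular $\Delta$ is bounded and $G$ is integrable, and at each point $v$ of $\mathcal L$
\[
\Delta'+2u\Delta=\int_\alpha^vG\,dt,\qquad \Delta'=\int_\alpha^ve^{2u(t-v)}G\,dt .
\]
Put $I(v)=|u|^{-1}\int_\alpha^v|G\,dt|$. As $|e^{2u(t-v)}|\le1$, both $|2\Delta+\Delta'/u|$ and $|\Delta'/u|$ are at most $I$, and hence so is $|\Delta|$. The first two inequalities in \eqref{three} now give
\[
I(v)\le|e^{S(\xi)}|\frac{\omega}{|u|^n}\exp\Bigl\{\frac{\varpi}{4|u|}\Bigr\}+\frac1{|u|}\int_\alpha^vI\,|\Phi\,dt| .
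\]
Gronwall's inequality and the third inequality in \eqref{three} yield \eqref{keybound}.
\end{proof}

\subsection{Recessive solutions}

With principal powers, define
\[
\xi_j=-\frac{2x_j^{3/2}}{3u},\qquad
L_j=\frac{e^{u\xi_j}}{2\pi^{1/2}x_j^{1/4}},\qquad
p_j=u\frac{d\xi_j}{dx}=\frac{3u\xi_j}{2x}.
\]
Then $\xi_j$ is the branch of $\xi$ with $\re(u\xi_j)\le0$ in $T_j$, and $p_j^2=x$. Let $S_j$ be the sum $S$ formed with this branch. For $j\ne k$,
\begin{equation}\label{opp}
\xi_k=-\xi_j\quad\text{and}\quad p_k=-p_j\quad\text{in the interior of }T_j\cup T_k .
\end{equation}

As in \cite{DGS}, we choose for each $j$ a singularity $z^{(j)}$, approached within a fixed sector of $T_j$, which is \emph{admissible} in one of the following senses.
\begin{itemize}
\item It is a pole of $f$ of order $\mu>2$ at which $g$ is analytic or has a pole of order less than $\frac12\mu+1$, or a double pole of $f$ at which $(z-z^{(j)})^2g\to-\frac14$.
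\item It is at infinity, $f$ and $g$ are meromorphic there, and $f\sim f_0z^\mu$ with $f_0\neq0$. Either $\mu>-2$ and $g=O(z^q)$ with $q<\frac12\mu-1$, or $\mu=-2$ and $z^2g\to-\frac14$.
\end{itemize}
In the local variable $\tau=z-z^{(j)}$ or $1/z$, these conditions show that $d\xi/d\tau$ has exact order $\tau^{-1-\sigma}$ and that $\Phi=O(\tau^{\sigma_1})$, where $\sigma_1>\sigma\ge0$. By \eqref{F} every $F_s$ is $O(\tau^{\sigma_1})$. So $F_s\to0$ at $z^{(j)}$, and $E_s$ has a finite limit there.

It is classical that, for each fixed $u$, equation \eqref{LG} has a solution $e^{u\xi_j}H_j$ with $H_j\to1$ and $dH_j/d\xi_j\to0$ as $z\to z^{(j)}$ in $T_j$. For $\sigma=0$ it is a Frobenius solution. For $\sigma>0$ we have $\Phi=O(\xi^{-\sigma_1/\sigma})$, and it is the leading-order LG solution \cite[Chap.~6, Thm.~11.1]{Olver}, the paths following the ray $u\xi_j<0$ and then a circle $|\xi_j|=\text{const}$. We multiply this solution by a constant so that
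\begin{equation}\label{rec}
H_j\to\exp S_j(z^{(j)}),\qquad H_j':=dH_j/d\xi_j\to0\qquad(z\to z^{(j)}),
\end{equation}
and set $W_j=L_jH_j$. Then $(\zeta/f)^{1/4}W_j$ solves \eqref{ode}, so $W_j$ continues analytically throughout $Z$.

A piecewise smooth path in $Z\setminus\{z_0\}$ that leaves $z^{(j)}$ through $T_j$ is \emph{progressive} if $\re(u\xi_j)$ is nondecreasing along it. Such a path never reaches the cut $\arg x_j=\pm\pi$, because $\re(u\xi_j)$ is zero there and positive where $\arg x_j=\pm2\pi/3$. We consider only paths on which the integrals \eqref{omega} converge, the bounds being empty otherwise.

Let $Z_j$ be the set of endpoints of progressive paths from $z^{(j)}$. For $z\in Z_j$, let $\omega_{n,j}$ and $\varpi_{n,j}$ be the quantities \eqref{omega} for any such path to $z$. Lemma~\ref{key} gives
\begin{equation}\label{W}
W_j=L_je^{S_j}(1+\eta_j),\qquad
|\eta_j|\le\frac{\omega_{n,j}}{|u|^n}\exp\Bigl\{\frac{3\varpi_{n,j}}{4|u|}\Bigr\}\qquad(z\in Z_j).
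\end{equation}

\subsection{Airy functions}

In our notation the leading terms of \cite[(9.7.5), (9.7.6)]{DLMF} read
\begin{equation}\label{lead}
\Ai_j\sim L_j,\qquad \Ai_j'\sim p_jL_j\qquad(x\to\infty,\ |\arg x_j|\le\tfrac23\pi).
\end{equation}
It follows that, in the interior of $T_j\cup T_k$,
\begin{equation}\label{D}
D_{kj}:=\Ai_k\Ai_j'-\Ai_k'\Ai_j=2p_jL_jL_k\ne0 .
\end{equation}
Indeed, the left side is a constant Wronskian, the right side is constant by \eqref{opp}, and their ratio tends to $1$ as $x\to\infty$ along the ray shared by the two sectors.

Put
\[
\Lambda_q=\int_0^\infty\frac{d\tau}{(1+\tau^2)^{q/2}}=\frac{\pi^{1/2}\Gamma(\frac12q-\frac12)}{2\Gamma(\frac12q)},
\qquad
\beta_n=\frac4{|\xi|}\sum_{s=0}^{n-2}\frac{a_{s+1}\Lambda_{s+2}}{|u\xi|^s},
\]
\[
\gamma_n=\frac{2a_n\Lambda_{n+1}}{|\xi|^n}+\frac1{|u||\xi|^{n+1}}\sum_{s=0}^{n-2}\frac{\Lambda_{n+s+2}}{|u\xi|^s}\sum_{k=s+1}^{n-1}a_ka_{s+n-k},
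\]
and define $\tilde\beta_n$ and $\tilde\gamma_n$ by writing $|\tilde a_s|$ in place of $a_s$.

\begin{lemma}\label{airy}
For $x\neq0$ and $|\arg x_j|\le\frac23\pi$,
\begin{equation}\label{Ai}
\begin{aligned}
\Ai_j&=L_j\exp\Bigl\{\sum_{s=1}^{n-1}\frac{a_s}{s(u\xi_j)^s}\Bigr\}(1+\eta^{(j)}),
&|\eta^{(j)}|&\le\frac{\gamma_n}{|u|^n}\exp\Bigl\{\frac{3\beta_n}{4|u|}\Bigr\},\\
\Ai_j'&=p_jL_j\exp\Bigl\{\sum_{s=1}^{n-1}\frac{\tilde a_s}{s(u\xi_j)^s}\Bigr\}(1+\tilde\eta^{(j)}),
&|\tilde\eta^{(j)}|&\le\frac{\tilde\gamma_n}{|u|^n}\exp\Bigl\{\frac{3\tilde\beta_n}{4|u|}\Bigr\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\xi_j$, $\Ai_j=L_jH$ and $\Ai_j'=p_jL_j\tilde H$. Airy's equation becomes
\[
H'=u(\tilde H-H)+\frac{H}{6\xi},\qquad \tilde H'=u(H-\tilde H)-\frac{\tilde H}{6\xi}.
\]
By \eqref{lead}, $H,\tilde H\to1$ at infinity, and so $H',\tilde H'\to0$. Elimination shows that $e^{u\xi}H$ and $e^{u\xi}\tilde H$ solve \eqref{LG} with $\Phi=-5/(36\xi^2)$ and $\Phi=7/(36\xi^2)$, respectively. In the first case \eqref{F} and \eqref{arec} give $F_s=-a_s\xi^{-s-1}$, and we take $E_s=a_s/(s\xi^s)$. The second case is the same with $\tilde a_s$.

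Apply Lemma~\ref{key} on the ray $t=\xi(1\mp i\tau)$, where $\tau$ decreases from $\infty$ to $0$ and the upper sign is taken when $\arg x_j\ge0$. On this ray $\arg(-ut)=\frac32\arg x_j\mp\arctan\tau$ stays in $[-\pi,\pi]$, so \eqref{lead} applies. Also $\re(ut)=\re(u\xi)-\tau|\im(u\xi)|$ is nondecreasing. Finally $\int|t^{-q}dt|=\Lambda_q|\xi|^{1-q}$, so $(\omega,\varpi)$ equals $(\gamma_n,\beta_n)$ in the first case and $(\tilde\gamma_n,\tilde\beta_n)$ in the second.
\end{proof}

\subsection{Connection coefficients}

The Airy functions satisfy \cite[(9.2.12)]{DLMF}
\begin{equation}\label{Aiconn}
\sum_{l=-1}^1e^{-2\pi il/3}\Ai_l=0 .
\end{equation}
The bounds of \cite{DGS} are expressed through the constants $\delta_{n,l}$ in the matching relation
\begin{equation}\label{conn}
\sum_{l=-1}^1e^{-2\pi il/3}c_lW_l=0,\qquad c_l=1+\delta_{n,l},\qquad\delta_{n,0}=0 .
\end{equation}
To compare notations, the $j$th solution of \cite{DGS} is $2\pi^{1/2}u^{1/6}e^{-\pi ij/6}\exp\{-S_j(z^{(j)})\}W_j$. Thus \eqref{conn} is their connection formula, and $c_j=\lambda_j\exp\{S_0(z^{(0)})-S_j(z^{(j)})\}$ in terms of their coefficients $\lambda_j$. This is exactly their $1+\delta_{n,j}$.

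The theorem in \cite{DGS} presupposes that these constants exist, and we do the same. The next lemma shows that they exist and are small when $|u|$ is large. It is the only place where the following hypothesis of \cite{DGS} is used, and the inequalities of Section~\ref{s3} do not depend on it.

\begin{hypothesis}\label{hyp}
Any two of the admissible singularities $z^{(0)},z^{(\pm1)}$ are joined by a path along which $\re(u\xi)$ is monotonic, so that it is progressive from either end.
\end{hypothesis}

\begin{lemma}\label{delta}
Let $\Omega$ be the largest value of $\omega\exp\{3\varpi/(4|u|)\}$ for the three paths in Hypothesis~\ref{hyp}. If $2|u|^n>\Omega$, then \eqref{conn} holds for unique $\delta_{n,\pm1}$, and $|\delta_{n,\pm1}|\le2\Omega/(2|u|^n-\Omega)$.
\end{lemma}

\begin{proof}
The path from $z^{(j)}$ to $z^{(k)}$ avoids the cuts of $\xi_j$ and $\xi_k$, which bound the third sector. So \eqref{opp} and \eqref{D} hold on it, and the constant ratio of Wronskians is
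\[
\frac1{D_{kj}}\Bigl(W_k\frac{dW_j}{dx}-W_j\frac{dW_k}{dx}\Bigr)=H_k\Bigl(H_j+\frac{H_j'}{2u}\Bigr)+\frac{H_jH_k'}{2u}.
\]
Let $z\to z^{(k)}$, using \eqref{rec} for $H_k$, \eqref{keybound} for $H_j$, and $S_j'\to0$. The constant equals
\[
(1+\theta_{j,k})\exp\{(S_j+S_k)(z^{(k)})\},\qquad|\theta_{j,k}|\le\tfrac12\Omega|u|^{-n}<1 .
\]
Hence the $W_j$ are pairwise independent, and $c_{\pm1}$ exist and are unique. By \eqref{parity}, the exponential factor is the same for both $j\ne k$. For $j=\pm1$, take the Wronskian of \eqref{Aiconn} with $\Ai_{-j}$ and that of \eqref{conn} with $W_{-j}$. Comparing them gives $c_j(1+\theta_{j,-j})=1+\theta_{0,-j}$, and the bound follows.
\end{proof}

\section{Bounds away from the turning point}\label{s3}

We first express the coefficient functions exactly in terms of the remainders above. Put
\[
P_\pm=\sum_{s=1}^{n-1}(\pm1)^s\frac{\mathcal E_s}{u^s},\qquad
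\tilde P_\pm=\sum_{s=1}^{n-1}(\pm1)^s\frac{\tilde{\mathcal E}_s}{u^s}.
\]

\begin{proposition}\label{exact}
There are functions $A$ and $B$, analytic in $Z$, such that
\begin{equation}\label{AB}
c_lW_l=\Ai_l\,A+\Ai_l'\,B\qquad(l=0,\pm1).
\end{equation}
If $j\ne k$ and $z\in Z_j\cap Z_k\cap(T_{j,k}\cup T_{k,j})$, then on the branch $\xi=\xi_j$
\begin{equation}\label{ABexact}
\begin{aligned}
2A&=e^{\tilde P_+}c_j(1+\eta_j)(1+\tilde\eta^{(k)})+e^{\tilde P_-}c_k(1+\eta_k)(1+\tilde\eta^{(j)}),\\
2u^{1/3}\zeta^{1/2}B&=e^{P_+}c_j(1+\eta_j)(1+\eta^{(k)})-e^{P_-}c_k(1+\eta_k)(1+\eta^{(j)}).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Any two of the equations \eqref{AB} have a nonzero constant determinant, and they imply the third by \eqref{Aiconn} and \eqref{conn}. So $A$ and $B$ exist and are analytic, and for every pair $j\ne k$
\[
D_{kj}A=c_kW_k\Ai_j'-c_jW_j\Ai_k',\qquad D_{kj}B=c_jW_j\Ai_k-c_kW_k\Ai_j .
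\]
On $T_{j,k}\cup T_{k,j}$ both $|\arg x_j|$ and $|\arg x_k|$ are at most $\frac23\pi$. We may therefore substitute \eqref{W}, \eqref{D} and \eqref{Ai}, and cancel $L_jL_k$. By \eqref{parity} and \eqref{opp} the exponents add up to $\tilde P_\pm$ and $P_\pm$, while $p_j=-p_k=u^{1/3}\zeta^{1/2}$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}, let $n=2m+2$ with $m\ge0$, and let $\delta_{n,l}$ be as in \eqref{conn}. There are functions $\mathcal A_n$ and $\mathcal B_n$, analytic in $Z$, such that
\[
w_{m,l}=\Ai_l\,\mathcal A_n+\Ai_l'\,\mathcal B_n\qquad(l=0,\pm1)
\]
are solutions of \eqref{ode}, with the following property. If $j\ne k$ and $z\in Z_j\cap Z_k\cap(T_{j,k}\cup T_{k,j})$, then on the branch $\xi=\xi_j$
\begin{align}
\mathcal A_n&=\Bigl(\frac\zeta f\Bigr)^{1/4}\biggl[\exp\Bigl\{\sum_{s=1}^m\frac{\tilde{\mathcal E}_{2s}}{u^{2s}}\Bigr\}\cosh\Bigl\{\sum_{s=0}^m\frac{\tilde{\mathcal E}_{2s+1}}{u^{2s+1}}\Bigr\}+\frac{\tilde\varepsilon_n}2\biggr],\label{calA}\\
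\mathcal B_n&=\frac1{u^{1/3}(\zeta f)^{1/4}}\biggl[\exp\Bigl\{\sum_{s=1}^m\frac{\mathcal E_{2s}}{u^{2s}}\Bigr\}\sinh\Bigl\{\sum_{s=0}^m\frac{\mathcal E_{2s+1}}{u^{2s+1}}\Bigr\}+\frac{\varepsilon_n}2\biggr].\label{calB}
\end{align}
Here
\begin{equation}\label{bound}
|\varepsilon_n|\le\exp\{\re P_+\}\frac{e_{n,j}}{|u|^n}\Bigl(1+\frac{e_{n,j}}{2|u|^n}\Bigr)^2+\exp\{\re P_-\}\frac{e_{n,k}}{|u|^n}\Bigl(1+\frac{e_{n,k}}{2|u|^n}\Bigr)^2,
\end{equation}
where
\begin{equation}\label{e}
e_{n,l}=|u|^n|\delta_{n,l}|+\omega_{n,l}\exp\Bigl\{\frac{3\varpi_{n,l}}{4|u|}\Bigr\}+\gamma_n\exp\Bigl\{\frac{3\beta_n}{4|u|}\Bigr\}.
\end{equation}
The term $\tilde\varepsilon_n$ obeys the same bound with $\tilde P_\pm,\tilde\gamma_n,\tilde\beta_n$ in place of $P_\pm,\gamma_n,\beta_n$.
\end{theorem}

\begin{proof}
Take $\mathcal A_n=(\zeta/f)^{1/4}A$ and $\mathcal B_n=(\zeta/f)^{1/4}B$. Then $w_{m,l}=c_l(\zeta/f)^{1/4}W_l$ solves \eqref{ode}. In \eqref{ABexact} each exponential is multiplied by a product of the form $(1+y_1)(1+y_2)(1+y_3)$. Replacing these products by $1$ gives the explicit terms of \eqref{calA} and \eqref{calB}. If $|y_1|+|y_2|+|y_3|\le y$, the inequality of the arithmetic and geometric means gives
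\[
|(1+y_1)(1+y_2)(1+y_3)-1|\le(1+\tfrac13y)^3-1\le y(1+\tfrac12y)^2 .
\]
By \eqref{W} and \eqref{Ai} we may take $y=e_{n,l}|u|^{-n}$, or its counterpart with tildes, in the product containing $c_l$.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains \cite[Thm.~3.4]{DGS}. That theorem uses $(j,k)=(\pm1,0)$ on $T_{0,\pm1}\cup T_{\pm1,0}$ and $(j,k)=(\pm1,\mp1)$ on $T_{\pm1,\mp1}$. Its bound is \eqref{bound}, with the two exponents in \eqref{e} replaced by the larger quantities
\[
|u|^{-1}\varpi_{n,l}+|u|^{-n}\omega_{n,l}\qquad\text{and}\qquad|u|^{-1}\beta_n+|u|^{-n}\gamma_n ,
\]
and likewise with tildes. By Lemma~\ref{delta}, both errors are $O(u^{-2m-2})$ as $u\to\infty$ along a ray. This is uniform wherever $1/\xi$ and the integrals in \eqref{omega} stay bounded.
\end{remark}

\begin{remark}
In \cite{DGS} the products $\tilde a_k\tilde a_{s+n-k}$ in $\tilde\gamma_n$ are written without absolute values. This is the same quantity, because every $\tilde a_s$ is negative \cite[\S1]{Sharp}. For a direct check put $b_s=-\tilde a_s$, so that $b_2=b_1>0$, and suppose that $k/2\le b_{k+1}/b_k\le(k+1)/2$ for $1\le k<s$. These ratios are nondecreasing, so
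\[
0<\sum_{k=1}^{s-1}b_kb_{s-k}\le(s-1)b_1b_{s-1}\le2b_1b_s<b_s .
\]
Then \eqref{arec} gives the same bounds on the ratio for $k=s$.
\end{remark}

\section{Bounds near the turning point}\label{s4}

Since $\mathcal A_n$ and $\mathcal B_n$ are analytic at $z_0$, Cauchy's formula carries the estimates inward, as in \cite[\S4]{DGS}. Let $\Gamma$ be a positively oriented circle $|t-z_0|=r$ that lies in $Z_0\cap Z_1\cap Z_{-1}$ and whose interior lies in $Z$. At each point of $\Gamma$ fix a pair $(j,k)$, a branch and two paths as in Theorem~\ref{main}. Let $\omega_n$ and $\varpi_n$ be upper bounds on $\Gamma$ for the resulting $\omega_{n,l}$ and $\varpi_{n,l}$, $l=j,k$. With $\theta=\arg u$, put
\[
\rho=\inf_\Gamma|\xi|,\qquad\Upsilon=\inf_\Gamma|\zeta f|^{1/4},\qquad\tilde\Upsilon=\sup_\Gamma|\zeta/f|^{1/4},\qquad
M_s^\pm=\sup_\Gamma\re\{(\pm1)^se^{-is\theta}\mathcal E_s\}.
\]
Let $e_n$ be the expression \eqref{e} formed with $\max_l|\delta_{n,l}|$, $\omega_n$, $\varpi_n$ and $|\xi|=\rho$, and let
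\[
d_n=\biggl[\exp\Bigl\{\sum_{s=1}^{n-1}\frac{M_s^+}{|u|^s}\Bigr\}+\exp\Bigl\{\sum_{s=1}^{n-1}\frac{M_s^-}{|u|^s}\Bigr\}\biggr]e_n\Bigl(1+\frac{e_n}{2|u|^n}\Bigr)^2 .
\]
Define $\tilde d_n$ in the same way from $\tilde{\mathcal E}_s,\tilde\gamma_n,\tilde\beta_n$. Finally, let $\mathcal A_n^*$ and $\mathcal B_n^*$ be the right sides of \eqref{calA} and \eqref{calB} without the error terms. By \eqref{parity} they do not depend on the branch of $\xi$.

\begin{theorem}\label{near}
Under the assumptions of Theorem~\ref{main}, let $h=|z-z_0|<r$. Then
\begin{align*}
\Bigl|\mathcal A_n(z)-\frac1{2\pi i}\oint_\Gamma\frac{\mathcal A_n^*(t)\,dt}{t-z}\Bigr|&\le\frac{\tilde\Upsilon\tilde d_n\,l_0(z)}{4\pi|u|^n},\\
\Bigl|\mathcal B_n(z)-\frac1{2\pi i}\oint_\Gamma\frac{\mathcal B_n^*(t)\,dt}{t-z}\Bigr|&\le\frac{d_n\,l_0(z)}{4\pi\Upsilon|u|^{n+1/3}},
\end{align*}
where, with $K$ the complete elliptic integral of the first kind,
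\[
l_0(z)=\oint_\Gamma\Bigl|\frac{dt}{t-z}\Bigr|=\frac{4r}{r+h}K\Bigl(\frac{2\sqrt{rh}}{r+h}\Bigr).
\]
\end{theorem}

\begin{proof}
The quantities $\beta_n,\gamma_n,\tilde\beta_n,\tilde\gamma_n$ decrease as $|\xi|$ increases. So Theorem~\ref{main} gives $|\varepsilon_n|\le d_n|u|^{-n}$ and $|\tilde\varepsilon_n|\le\tilde d_n|u|^{-n}$ on $\Gamma$. Inserting \eqref{calA} and \eqref{calB} in Cauchy's formula proves the two inequalities. To evaluate $l_0$, let $2\tau$ be the angle on $\Gamma$ measured from a point farthest from $z$. Then $|dt|=2r\,d\tau$ and $|t-z|^2=(r+h)^2-4rh\sin^2\tau$, with $|\tau|\le\pi/2$.
\end{proof}

\begin{remark}
These are the bounds of \cite[Thm.~4.2]{DGS}, again with smaller exponents. In that paper $\omega_n$ and $\varpi_n$ are formed from integrals over six particular paths, and they enter the proof only as upper bounds for $\omega_{n,l}$ and $\varpi_{n,l}$ on $\Gamma$. We have taken this property as their definition, since it has to be checked for any particular choice of paths.
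\end{remark}

\section{An example: Bessel functions of large order}\label{s5}

We close by writing the example of \cite[\S5]{DGS} in our normalization. Take $u=\nu>0$, $f=(1-z^2)/z^2$ and $g=-1/(4z^2)$ in the plane cut along $(-\infty,0]$, with $z^{(0)}=0$ and $z^{(\pm1)}=\mp i\infty$. As recorded there, the $E_s$ can be taken to vanish at infinity, and then $S_0(0)=-\sum_{s=0}^mC_{2s+1}\nu^{-2s-1}$. Here $C_1=\frac1{12}$, $C_3=-\frac1{360},\dots$ are the coefficients in Stirling's series for $\ln\Gamma(\nu)$. Comparison of leading terms at the three singularities gives
\[
\Bigl(\frac\zeta f\Bigr)^{1/4}W_0=\frac{c\,\nu^{1/3}z^{1/2}}{2^{1/2}}J_\nu(\nu z),\qquad
\Bigl(\frac\zeta f\Bigr)^{1/4}W_{\mp1}=\frac{e^{\pm\pi i/3}\nu^{1/3}z^{1/2}}{2^{3/2}}H^{(1,2)}_\nu(\nu z),
\]
where the upper signs go with $H_\nu^{(1)}$, and
\[
c=\frac{e^\nu\Gamma(\nu)}{(2\pi)^{1/2}\nu^{\nu-1/2}}\exp\Bigl\{-\sum_{s=0}^m\frac{C_{2s+1}}{\nu^{2s+1}}\Bigr\}.
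\]
The identity $2J_\nu=H_\nu^{(1)}+H_\nu^{(2)}$ is therefore \eqref{conn} with $c_{\pm1}=c$. Thus $\delta_{n,\pm1}=c-1$ is the relative remainder in Stirling's formula, and Theorems~\ref{main} and~\ref{near} bound the errors in approximating the two coefficients of the exact representation
\[
J_\nu(\nu z)=\frac{2^{1/2}}{c\,\nu^{1/3}z^{1/2}}\bigl\{\Ai(\nu^{2/3}\zeta)\,\mathcal A_n+\Ai'(\nu^{2/3}\zeta)\,\mathcal B_n\bigr\}.
\]

\end{document}
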